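\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\hol}{\operatorname{hol}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Baracco, Khanh and Zampieri
that holomorphic extendibility propagates along the CR lines of an
exponentially flat boundary. The extension is a Cauchy integral over an
explicit polynomial disc, and the boundary need only be a continuous graph.
\end{abstract}

\title[Propagation by polynomial discs]{Propagation of holomorphic
extension in a flat boundary by polynomial discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

N.~Hanges and F.~Treves showed in \cite{HT83} that holomorphic
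extendibility across a real hypersurface spreads along the complex curves
which it contains. The hypersurface
\begin{equation}\label{model}
x_2=e^{-1/|y_1|^s}
\end{equation}
of $\C^2$, with coordinates $z_j=x_j+iy_j$, contains no such curve, but
for $s\ge1$ it behaves as though it did. Its Kohn Laplacian, hypoelliptic
for $s<1$ by superlogarithmic estimates (Kohn \cite{K02}), ceases to be so
for $s\ge1$ (Christ \cite{Ch02}). L.~Baracco, T.V.~Khanh and G.~Zampieri
found the geometric counterpart of this fact (\cite[Theorem~2.6]{BKZ09};
see also \cite{BKZ12}). They consider a domain $x_2>h(z_1,y_2)$ with
\begin{equation}\label{BKZ}
\partial_{z_1}^jh=O(e^{-1/|y_1|^s}),\qquad 0\le j\le2,\quad s\ge1,
\end{equation}
and prove that extendibility propagates along the boundary lines which lie
over $y_1=0$ and are parallel to the $x_1$-axis. The proof in \cite{BKZ09}
starts from discs with a logarithmic singularity. It establishes the
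H\"older regularity of their composition with $h$, attaches them to a
deformed boundary by solving Bishop's equation, and estimates a singular
integral to determine the sign of a radial derivative. The later results
on propagation at the vertex of a sector \cite{BP10,P13} also rest on
Bishop's equation for singular discs.

Here we obtain the theorem from Cauchy's formula on the curves
\[
z_2=d^n-z_1^n,\qquad |z_1|\le2d,\quad|\arg z_1|\le\pi/n,
\]
with $d$ small and $n$ large. Such a curve passes through $(d,0)$. Over
the arc of the sector it is close to $(2d,0)$, where the function is
assumed to extend. Over the two radii $z_2$ is real and at least $d^n$,
whereas $h=O(e^{-n/(2\pi d)})$ is much smaller; so this part of the
boundary of the curve lies in the domain. Since the discs are not attached
to any hypersurface, there is no equation to solve and no regularity or
transversality to check. Of \eqref{BKZ} we use only the case $j=0$, and
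only for the value which $y_2$ takes on the line.

The general tools are classical. Extension by a Cauchy integral over
sliding discs is due to Hartogs \cite{H06}; we include the argument.
Propagating by a disc whose boundary enters the region where extension is
already known is the scheme of Tumanov \cite{T94}, and the idea of letting
the discs collapse onto the line comes from \cite{BKZ09}. Sectors matched
to a power of $z_1$ are familiar from the finite type theory of Bedford
and Forn\ae ss \cite{BF78} and of Baouendi and Treves \cite{BT84}, where
the exponent is fixed by the type and extension is sought at the vertex.
Our contribution is the choice of the discs above, in which the exponent
tends to infinity and the point to be reached is interior to the sector.

\section{Closing sectors onto lines}

Let $\Omega\subset\C^2$ be an open set which is defined, inside an open
set $W$, by
\[
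x_2>h(z_1,y_2),
\]
where $h$ is real and continuous. We say that $f\in\hol(\Omega)$
\emph{extends at} a point if there is a holomorphic function on an open
neighborhood $B$ of that point which equals $f$ on $B\cap\Omega$. We put
$\nu=(0,1)\in\C^2$, and give $e^{-1/|y_1|^s}$ the value $0$ at $y_1=0$.

Since $d\log d\to0$ as $d\searrow0$, every sufficiently small $d>0$
satisfies
\begin{equation}\label{d}
2d<1,\qquad e^{-1/(2\pi d)}<d.
\end{equation}
For such $d$ and for integers $n\ge2$, we define a sector and a disc over
it by
\[
S_n=\{re^{i\theta}:\ 0\le r\le2d,\ |\theta|\le\pi/n\},\qquad
A_n(\zeta)=(\zeta,\,d^n-\zeta^n).
\]

\begin{Pro}\label{discs}
Assume \eqref{d}. Suppose that $W$ contains the segment
$\ell=[0,2d]\times\{0\}$ and that, for some $C>0$,
\begin{equation}\label{flat}
h(z_1,0)\le Ce^{-1/|y_1|}
\end{equation}
when $0\le x_1\le2d$ and $|y_1|$ is small. Let $B$ be an open neighborhood
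of $(2d,0)$. Then for every small $\delta>0$ there is $n\ge2$ such that
\begin{itemize}
\item[(i)] $A_n(\partial S_n)+t\nu\subset\Omega\cup B$ for
$0\le t\le\delta$,
\item[(ii)] $A_n(S_n)+\delta\nu\subset\Omega$.
\end{itemize}
\end{Pro}

\begin{proof}
Let $\delta$ be so small that $\ell+t\nu\subset W$ and $(2d,t)\in B$ for
$0\le t\le\delta$. Uniformly for $\zeta=re^{i\theta}\in S_n$,
\[
|A_n(\zeta)-(r,0)|\le\frac{2\pi d}n+2(2d)^n\longrightarrow0
\qquad(n\to\infty).
\]
As $\ell+\delta\nu$ is a compact subset of $\Omega$, this gives (ii) for
large $n$. It also shows that, for large $n$ and all $t\in[0,\delta]$, the
point $A_n(\zeta)+t\nu$ lies in $W$, and lies in $B$ if $\zeta$ is on the
arc $r=2d$.

On the radii $\theta=\pm\pi/n$ we have $\zeta^n=-r^n$, so the second
coordinate of $A_n(\zeta)+t\nu$ is the real number $d^n+r^n+t$. Since
$|\operatorname{Im}\zeta|\le2\pi d/n$, we get from \eqref{flat} and
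\eqref{d}, for large $n$,
\begin{equation}\label{key}
h(\zeta,0)\le C\bigl(e^{-1/(2\pi d)}\bigr)^n<d^n\le d^n+r^n+t.
\end{equation}
Thus $A_n(\zeta)+t\nu\in\Omega$, and (i) follows.
\end{proof}

\begin{Thm}\label{main}
Let $I\subset\R$ be an open interval, possibly unbounded, let $a,b\in\R$,
and suppose that $L=I\times\{a+ib\}$ is contained in $W$. Assume that, for
some $s\ge1$,
\begin{equation}\label{hyp}
h(z_1,b)=a+O(e^{-1/|y_1|^s})\qquad\text{as }y_1\to0,
\end{equation}
locally uniformly in $x_1\in I$. If $f\in\hol(\Omega)$ extends at one
point of $L$, then it extends at every point of $L$.
\end{Thm}

\begin{proof}
We may take $a=b=0$ by a translation, and $s=1$ because
$e^{-1/|y_1|^s}\le e^{-1/|y_1|}$ for $|y_1|\le1$. Join the given point to
any other point of $L$ by a segment; the bound \eqref{flat} holds
uniformly along a slightly longer one. Divide the segment into equal steps
of length $d$, so small that \eqref{d} holds and that one further step
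stays in the longer segment. It suffices to propagate across one step.
After a change $z_1\mapsto\pm z_1+c$ with $c\in\R$, we are therefore in
the situation of Proposition~\ref{discs}, with $f$ holomorphic on
$\Omega\cup B$, and we must extend $f$ at $(d,0)$.

Take $\delta$ and $n$ from the proposition, with $\delta$ so small that
$\{d\}\times[0,\delta]\subset W$, and set
\begin{equation}\label{cauchy}
F(z)=\frac1{2\pi i}\int_{\partial S_n}
\frac{f(\zeta,\ z_2+z_1^n-\zeta^n)}{\zeta-z_1}\,d\zeta.
\end{equation}
For $z=(d,t)$, the point $z_1$ is interior to $S_n$ and the argument of
$f$ is $A_n(\zeta)+t\nu$. Hence, by compactness, the following holds for a
small open ball $U$ centered at $(d,0)$. The set $V=U+[0,\delta]\nu$ is
contained in $W$ and, by (i), $F$ is defined and holomorphic on $V$. For
$z\in U+\delta\nu$, by (ii), the argument of $f$ lies in $\Omega$ for all
$\zeta\in S_n$. Cauchy's formula then gives $F=f$ on $U+\delta\nu$.

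Now let $z\in U\cap\Omega$. Increasing $x_2$ preserves the inequality
$x_2>h(z_1,y_2)$, so the segment from $z$ to $z+\delta\nu$ lies in
$V\cap\Omega$. Since $F=f$ near its upper end, the identity theorem yields
$F(z)=f(z)$. Thus $F|_U$ extends $f$ at $(d,0)$.
\end{proof}

\begin{Rem}
The case $j=0$ of \eqref{BKZ} gives \eqref{hyp} with $a=0$ for each $b$,
so Theorem~\ref{main} contains \cite[Theorem~2.6]{BKZ09}, including the
endpoint $s=1$. The lines are written there as $y_1=0$,
$x_2=\mathrm{const}$; being parallel to the $x_1$-axis, they also have
$y_2$ constant. There is no propagation in the $y_2$-direction, as the
function $1/z_2$ on the upper side of \eqref{model} shows.
\end{Rem}

\begin{Rem}
The proof applies to a domain $x_2>h(z_1,y_2,z')$ in $\C^N$, with
$z'\in\C^{N-2}$ and $L\subset\{z'=0\}$. One needs \eqref{hyp} only for
$z'=0$, and $z'$ enters \eqref{cauchy} as a holomorphic parameter.
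\end{Rem}

\begin{thebibliography}{99}

\bibitem{BT84} M.S.~Baouendi and F.~Treves, \emph{About the holomorphic
extension of CR functions on real hypersurfaces in complex space}, Duke
Math. J. \textbf{51} (1984), 77--107.

\bibitem{BKZ09} L.~Baracco, T.V.~Khanh and G.~Zampieri, \emph{Propagation
of regularity for solutions of the Kohn Laplacian in a flat boundary},
arXiv:0908.2149 (2009).

\bibitem{BKZ12} L.~Baracco, T.V.~Khanh and G.~Zampieri, \emph{Propagation
of holomorphic extendibility and non-hypoellipticity of the
$\bar\partial$-Neumann problem in an exponentially degenerate boundary},
Adv. Math. \textbf{230} (2012), 1972--1978.

\bibitem{BP10} L.~Baracco and S.~Pinton, \emph{Propagation of CR
extendibility at the vertex of a complex sector}, arXiv:1011.4451 (2010).

\bibitem{BF78} E.~Bedford and J.E.~Forn\ae ss, \emph{Local extension of CR
functions from weakly pseudoconvex boundaries}, Michigan Math. J.
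\textbf{25} (1978), 259--262.

\bibitem{Ch02} M.~Christ, \emph{Hypoellipticity of the Kohn Laplacian for
three-dimensional tubular Cauchy--Riemann structures}, J. Inst. Math.
Jussieu \textbf{1} (2002), 279--291.

\bibitem{HT83} N.~Hanges and F.~Treves, \emph{Propagation of holomorphic
extendability of CR functions}, Math. Ann. \textbf{263} (1983), 157--177.

\bibitem{H06} F.~Hartogs, \emph{Einige Folgerungen aus der Cauchyschen
Integralformel bei Funktionen mehrerer Ver\"anderlichen}, Sitzungsber.
Bayer. Akad. Wiss. Math.-Phys. Kl. \textbf{36} (1906), 223--242.

\bibitem{K02} J.J.~Kohn, \emph{Superlogarithmic estimates on pseudoconvex
domains and CR manifolds}, Ann. of Math. \textbf{156} (2002), 213--248.

\bibitem{P13} S.~Pinton, \emph{Propagation at the vertex of a sector},
arXiv:1307.2865 (2013).

\bibitem{T94} A.~Tumanov, \emph{Connections and propagation of analyticity
for CR functions}, Duke Math. J. \textbf{73} (1994), 1--24.

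\end{thebibliography}

\end{document}
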